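# Blow-up is cyclification: del Pezzo surfaces, loop spaces of the 4-sphere, and the full exceptional symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sati and Voronov conjectured an explicit relation between del Pezzo surfaces and the iterated cyclic loop spaces $\mathcal L_c^kS^4$, under which blowing up corresponds to cyclification. We construct such a relation. Spaces of rational curves on a surface carry canonical logarithmic volume forms, and the Poincaré residue along the discriminant makes these forms the generators of a Sullivan algebra. The plane gives $S^4$, the quadric and its degeneration give the type IIB model, and blowing up a variable point is cyclification. For $4\le k\le 8$ we also obtain the full Lie algebra of type $\mathsf E_k$ from the cohomology of the universal cover of $\mathcal L_c^kS^4$. Previously these loop spaces had yielded only a parabolic subalgebra.

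## 1. Introduction

Put $\mathcal L_cX=\mathrm{Map}^0(S^1,X)/\!/S^1$ and $\mathcal T^kX=\mathrm{Map}^0(T^k,X)/\!/T^k$, where $\mathrm{Map}^0$ is the component of the constant maps. Let $Y_k$ be the universal cover of $\mathcal L_c^kS^4$. It is rationally equivalent to the universal cover of $\mathcal T^kS^4$. Varieties and cohomology are taken over $\mathbb C$.

### What was known

Iqbal, Neitzke and Vafa [INV] matched the branes of M-theory on $T^k$ with classes of rational curves on the plane blown up at $k$ points. Henry-Labordère, Julia and Paulot [HJP] used the Picard lattice to define Borcherds superalgebras by generators and relations, and recovered the supergravity gauge algebras as truncations. Golub, Sati and Schreiber [GSS] recently compared the type IIA algebra with the cyclified 4-sphere.

Sati and Voronov [SV1] found the same root data in the minimal model of $\mathcal L_c^kS^4$. In [SV2] they constructed an action of a maximal parabolic subalgebra $\mathfrak p_k\subset\mathfrak g_k$ on the minimal model of $\mathcal T^kS^4$. Here $\mathfrak g_k=\mathfrak e_k\oplus\mathbb C$ for $3\le k\le8$. They obtained all of $\mathfrak g_k$ only for $k\le2$.

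Two problems remained.

1. These correspondences see the surface only through its lattice. Conjecture 1.3 of [SV1] asks for an explicit relation between del Pezzo surfaces and the spaces $\mathcal L_c^kS^4$. It should turn blow-up into cyclification, match $\mathbb P^1\times\mathbb P^1$ with the type IIB model, match the $\mathsf E_k$ patterns, and account for volumes of curves.
2. The expected U-duality symmetry is the whole of $\mathfrak e_k$.

### The construction

Let $S$ be a del Pezzo surface with a point $o$ lying on no $(-1)$-curve. Let $a$ be the class of a smooth rational curve. The members of $|a|$ that miss $o$ form an affine space $A_a$. Up to a scalar, it has a unique volume form $\Omega_a$ without zeros and with simple poles exactly along the discriminant.

The components of the discriminant correspond to splittings $a=b+c$. We show that the residue along each is a constant multiple of $\Omega_b\wedge\Omega_c$. The *residue algebra* $M(S)$ is freely generated by the $\Omega_a$, placed in degree $1-K\cdot a$, with the residue as differential. Section 3 defines this algebra for families of surfaces with a set of curve classes, which we call *curve systems*.

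For example, the smooth rational curves in $\mathbb P^2$ are the lines and conics. With $o$ as origin, write a conic as $(1+\ell)^2-q$, where $\ell$ is a linear form and $q$ a quadratic form in two variables. Then
$$\Omega_{2H}=\frac{d^2\ell\;dq_{11}\,dq_{12}\,dq_{22}}{q_{11}q_{22}-q_{12}^2}.$$
On the discriminant $q=m^2$, the conic splits into the lines $1+\ell\pm m$. The residue is $2\,d^2\ell\,d^2m$, a constant multiple of $\Omega_H\wedge\Omega_H$. This is the equation $dg_7=-\frac12g_4^2$ of the 4-sphere.

### Results

**Theorem A.**

1. The residue algebra of $\mathbb P^2$ is the minimal model of $S^4$.
2. Blowing up a variable point takes a curve system to a curve system, and replaces its residue algebra by its cyclification.
3. For any $k\ge0$, take the family of all $k$-fold blow-ups of $\mathbb P^2$ away from $o$, allowing infinitely near centres. Take the classes of smooth rational curves whose image in $\mathbb P^2$ is a point, a line or a conic. The residue algebra, modulo its generators of degree $\le0$, is the minimal model of $\mathcal L_c^kS^4$.
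4. The degeneration of $\mathbb P^1\times\mathbb P^1$ to $\mathbb F_2$, with its smooth rational curves of anticanonical degree $\le6$, gives the type IIB model.

A single surface sees the universal cover, and can be read back from a quotient of its cohomology.

**Theorem B.** Let $S$ be a del Pezzo surface.

1. $M(S)$ is a minimal Sullivan algebra of finite type, generated in degrees $\ge2$.
2. Let $S'\to S$ be a blow-up with exceptional curve $E$, where $S'$ is del Pezzo. The classes with $a\cdot E\le1$ generate a subalgebra of $M(S')$ that models the universal cover of the cyclification of $M(S)$. Hence each presentation of $S$ as a $k$-fold blow-up of $\mathbb P^2$ embeds the minimal model of $Y_k$ in $M(S)$.
3. For such a presentation with $4\le k\le8$, there is a $\mathrm{Pic}(S)$-graded ring homomorphism $\phi:H^*(Y_k)\to\mathrm{Cox}(S)$. It is surjective for $k\le6$. In all cases $S\cong\mathrm{Proj}\bigoplus_n(\mathrm{im}\,\phi)_{nD}$, where $D=\sum_i(H-E_i)$.

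For $4\le k\le8$, the action of [SV2] cannot extend to $\mathfrak g_k$ on the model itself. Indeed, $\mathfrak{sl}_k$ acts nontrivially on the $k$-dimensional space $\pi_6\otimes\mathbb C$, and $\mathfrak e_k$ has no nontrivial representation of dimension $k$. The missing symmetry appears instead on a variety built from the cohomology ring.

Let $w_1,\dots,w_k\in H^2(Y_k)$ be the classes coming from $BT^k$. Grade $H^{\rm even}(Y_k)$ by half the degree, and let
$$U_k\subset\mathrm{Proj}\,H^{\rm even}(Y_k)$$
be the open subscheme where some $w_i$ is nonzero. For $k\le7$ put $\widetilde U_k=U_k$. We will see that $H^1(U_8,\mathcal O)$ has dimension 8. Let $\widetilde U_8\to U_8$ be the universal vector extension, that is, the torsor under $H^1(U_8,\mathcal O)^*$ classified by the identity.

**Theorem C.** For $k=4,5,6,7,8$, let $X_k$ be, respectively, $\mathrm{Gr}(2,5)$, the spinor tenfold, the Cayley plane, the Freudenthal variety, and the adjoint variety of $\mathsf E_8$.

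1. $\widetilde U_k$ is an open subset of $X_k$ whose complement has codimension at least 2. Its Lie algebra of regular vector fields is $\mathfrak e_k$.
2. The degree-preserving derivations of $\mathcal A_k=\bigoplus_nH^0(\widetilde U_k,\mathcal O(n))$ form the Lie algebra $\mathfrak g_k$. The stabilizer of the span of the $w_i$ is $\mathfrak p_k$.
3. The formal space with cohomology $\mathcal A_k$ maps to $Y_k$ in the rational homotopy category, surjectively on rational homotopy groups. On models, the map intertwines the action of [SV2] with the restriction of the $\mathfrak g_k$-action.

The conjecture of [SV1] is stated informally. Theorems A and B prove a precise form of it at the level of rational homotopy types; Section 5 ends with the dictionary for root data and volumes. Theorem A holds for every $k$, but Theorem C does not treat the Kac–Moody range $k\ge9$. The constructions in Theorems A and C are defined over $\mathbb Q$, so they give the rational models and the split forms.

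The varieties $X_k$ were already known to be related to del Pezzo surfaces through Batyrev's conjecture on universal torsors [D, SS1, SS2], and Theorem B(3) is close to those results. Their appearance in the cohomology of loop spaces is new.

## 2. Sullivan models

Let $M=\mathrm{Sym}(V)$ be a free graded-commutative algebra on a $\mathbb Z$-graded space, with a quadratic derivation $d$ of degree 1. Its *cyclification* is $\mathrm{cyc}\,M=\mathrm{Sym}(V\oplus sV\oplus\mathbb Cw)$, with
$$d'x=dx+w\,sx,\qquad d'(sx)=-s\,dx,\qquad d'w=0\qquad(x\in V).\tag{1}$$
Here $|w|=2$, and $s$ is the derivation of degree $-1$ with $s(sx)=sw=0$. If $d^2=0$, then $d'^2=0$.

For $n=1,2$, let $\tau_nM$ be the quotient by the generators of degree $<n$. Since $d$ is quadratic, it descends to $\tau_nM$, and $\tau_n\mathrm{cyc}\,M=\tau_n\mathrm{cyc}\,\tau_nM$.

Suppose $M$ is the minimal model of a connected nilpotent space $X$ of finite type. Then $\tau_2M$ is the minimal model of its universal cover. Moreover, $\mathcal L_cX$ is again nilpotent of finite type, with minimal model $\tau_1\mathrm{cyc}\,M$ ([VB]; [SV2, Theorem 2.4 and Proposition 2.5]).

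Thus $\mathcal L_c^kS^4$ has minimal model $\tau_1\mathrm{cyc}^kM(S^4)$, where $M(S^4)$ is given by $dg_4=0$ and $dg_7=-\frac12g_4^2$. Setting the degree-one generators $s_jw_i$ to zero gives the model of $\mathcal T^kS^4$ [SV2, Theorem 2.6]. So both universal covers have the model
$$M_k=\tau_2\mathrm{cyc}^kM(S^4).$$
Write $s_I=s_{i_1}\cdots s_{i_m}$ for $I=\{i_1<\dots<i_m\}$. The generators of $M_k$ are the closed elements $w_i$, the $s_Ig_4$ with $|I|\le2$, and the $s_Jg_7$ with $|J|\le5$. With generators of degree $\le1$ set to zero,
$$d(s_Ig_4)=\sum_jw_j\,s_js_Ig_4,\qquad d(s_Jg_7)=\sum_jw_j\,s_js_Jg_7-\tfrac{(-1)^{|J|}}2\,s_J(g_4^2).\tag{2}$$

## 3. Curve systems

Let $B$ be a smooth variety whose only units are constants. Let $\mathcal S\to B$ be a smooth projective family of rational surfaces with a section $o$. Fix line bundles on $\mathcal S$, trivialized along $o$, that give a basis of the Picard group $\Lambda$ of every fibre. Their tensor products define $L_a$ for all $a\in\Lambda$. Put $p(a)=-K\cdot a$.

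Let $A_a$ be the scheme of pairs $(t,F)$ with $t\in B$, $F\in H^0(S_t,L_a)$ and $F(o)=1$. It parametrizes the effective divisors of class $a$ that miss $o$. The universal section $F_a$ cuts out the universal curve $\mathcal C_a\subset A_a\times_B\mathcal S$, which is flat and proper over $A_a$. Multiplication of sections gives quasi-finite maps
$$\mu:A_b\times_BA_c\to A_{b+c},\qquad\mu^*F_{b+c}=F_bF_c.$$
Let $\Delta_a\subset A_a$ be the reduced divisorial part of the locus of singular curves.

**Volume forms.** A *volume form* on a variety $A$ over $B$ is a rational section of $K_A\otimes K_B^{-1}$, possibly twisted by a line bundle. Its parity is that of $\dim A-\dim B$. The map $A\to B$ need not be dominant.

If $\eta$ is regular along a reduced divisor $z=0$, write $\delta(z)\eta$ for the residue of $\eta/z$. We normalize by $\delta(z)(dz\wedge\xi)=\xi|_{z=0}$.

Locally on the smooth locus, every volume form is $\delta(z_1)\cdots\delta(z_m)\eta$ for a fibrewise top form $\eta$ on a variety smooth over $B$. The wedge product, with the symbols $\delta(z)$ treated as odd, multiplies volume forms on transverse fibre products. This is the usual multiplicativity of graded determinants [KM]. The product is associative and graded-commutative, and
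$$\delta(z)\delta(z')=-\delta(z')\delta(z),\qquad\delta(uz)=u^{-1}\delta(z),\qquad\delta(z)(\eta\eta')=(\delta(z)\eta)\,\eta'.\tag{3}$$
Here $z,z'$ are part of a coordinate system and $u$ is a unit. In the last formula, $z$ is a function on the first factor.

**Definition 1.** A *curve system* on $\mathcal S/B$ consists of a set $R\subset\Lambda$ and line bundles $N_a$ on $B$, defined for all $a\in\Lambda$ by tensor products from a basis. We require the following for each $a\in R$.

* **(C1)** $A_a$ is a normal irreducible variety of dimension $\dim B+p(a)-1$ whose only units are constants. Its general member is a smooth rational curve.
* **(C2)** There is an $N_a$-valued volume form $\Omega_a$ on $A_a$ with divisor $-\Delta_a$.
* **(C3)** Whenever $a=b+c$ with $b,c\in R$, the product $A_b\times_BA_c$ is irreducible and generically transverse. Its general member is a pair of smooth rational curves meeting transversally at one point. The closures $\Delta_{bc}$ of the images of these products are exactly the components of $\Delta_a$, and
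$$\mu^*\mathrm{Res}_{\Delta_{bc}}\Omega_a=r_{bc}\,\Omega_b\Omega_c\qquad\text{with }r_{bc}\in\mathbb C^\times.\tag{4}$$

The *residue algebra* is free on generators $x_a$, $a\in R$, of degree $p(a)+1$. Its derivation is the sum over ordered pairs
$$dx_a=\tfrac12\sum_{b+c=a}r_{bc}\,x_bx_c.\tag{5}$$

By (C1), $\Omega_a$ is unique up to a scalar, and rescaling it only rescales $x_a$. The elements $x_a$ and $\Omega_a$ have the same parity, so $r_{bc}x_bx_c=r_{cb}x_cx_b$.

## 4. Residues factorize

Let $\mathcal E_t$ be the extension of $\mathcal O(1)$ by $\mathcal O(-1)$ on $\mathbb P^1$ with class $t\in H^1(\mathcal O(-2))=\mathbb C$. The surface $\mathbb P(\mathcal E_t)$ is $\mathbb P^1\times\mathbb P^1$ for $t\ne0$ and $\mathbb F_2$ for $t=0$. Let $f$ be the fibre class and $\nu$ the class of the $(-2)$-curve.

**Proposition 2.** The following are curve systems with all $N_a$ trivial, and they satisfy $d^2=0$.

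(i) A del Pezzo surface $S$ over a point, with $o$ on no $(-1)$-curve, and the set $R(S)$ of all classes of smooth rational curves.

(ii) The family $\mathbb P(\mathcal E_t)$ over $\mathbb A^1$, with $o$ missing the $(-2)$-curve, and the classes of smooth rational curves with $p\le6$. These are
$$f,\quad\nu,\quad\nu+f,\quad\nu+2f,\quad\nu+3f,\quad2\nu+3f.$$

*Proof.* **Step 1: the spaces $A_a$.** In (i), a smooth rational curve $C$ has $C^2=p(C)-2\ge-1$. The sequence $0\to\mathcal O\to\mathcal O(C)\to\mathcal O_C(C)\to0$ gives $h^0(C)=p(C)$. It also shows that $|C|$ has no base points when $p(C)\ge2$. Hence $A_a\cong\mathbb A^{p(a)-1}$.

In (ii), the sections of $m\nu+nf$ are those of $\mathrm{Sym}^m\mathcal E_t\otimes\mathcal O(n-m)$. For $a=\nu$ they form the kernel of $t:\mathbb C\to\mathbb C$, so $A_\nu$ is a reduced point. For the other five classes $H^1$ vanishes for all $t$, and $A_a\cong B\times\mathbb A^{p(a)-1}$.

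Thus (C1) and (C2) hold. A product $A_{a_1}\times_B\dots\times_BA_{a_n}$ with at most one factor $A_\nu$ is transverse. It is an affine space of dimension $\dim B+\sum(p(a_i)-1)$. Only such products occur below.

**Step 2: degenerate curves.** Let $D=\sum_{i=1}^nm_iD_i$ be any effective divisor of class $a\in R$. We have $H^1(\mathcal O_D)\cong H^0(K+a)^*=0$. In (i), the vanishing follows by applying this isomorphism to a smooth member. In (ii), it follows from $K=-2\nu-4f$. Also $\chi(\mathcal O_D)=1$ by adjunction.

So $D$ is connected, and its components are smooth rational curves with classes in $R$. If $D$ is reduced, adjunction gives $\sum_{i<j}D_i\cdot D_j=n-1$. Hence $D$ is then a nodal tree.

There are finitely many possibilities for the classes and multiplicities of the components. Counting parameters as in Step 1, each possibility occurs in codimension at least
$$n-1+\sum_i(m_i-1)\,p(D_i).\tag{6}$$
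We claim that (6) is at least 3 when $D$ is not reduced.

In (i), the only other candidates are $2E$, $3E$, $2C$ with $C^2=0$, and $2E+C$, where $E$ is a $(-1)$-curve. For these, $D^2+K\cdot D$ equals $-6$, $-12$, $-4$ and $4E\cdot C-8$. None equals $-2$.

In (ii), all classes in $R$ are primitive, so $n\ge2$. A multiple component other than $\nu$ contributes at least 2 to (6). The remaining case is $2\nu$ plus three distinct fibres, where $n=4$.

Thus, outside codimension 3, every member of the class is a nodal chain with at most three components.

**Step 3: the nodes smooth independently.** Let $D\in A_a$ be a nodal tree with $n$ components. By the Morse lemma with parameters, the universal curve has equation $uv=z_j$ near the $j$th node, where $z_j$ is a local analytic function on $A_a$.

Over the subspace $z_j=0$, the branches $u=0$ and $v=0$ extend to the two sides of the tree. So the universal curve splits there, uniquely, into two relative divisors. Conversely, $z_j$ vanishes on any such sum. Thus $\mu$ identifies a germ of $A_b\times_BA_c$ with $\{z_j=0\}$, where $b$ and $c$ are the classes of the two sides.

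In the same way, $\{z_1=\dots=z_{n-1}=0\}$ is a germ of $A_{D_1}\times_B\dots\times_BA_{D_n}$. This is smooth of codimension $n-1$ by Step 1. Hence the $z_j$ are part of a coordinate system, and $\Delta_a$ has reduced equation $z_1\cdots z_{n-1}$. Smoothing all nodes except the $j$th shows that $b,c\in R$.

**Step 4: factorization.** Steps 1–3 give the geometric assertions in (C3). The preimage under $\mu$ of the codimension-3 locus in Step 2 has codimension at least 2 in $A_b\times_BA_c$.

Away from this preimage, Step 3 shows that $\mu^*\mathrm{Res}\,\Omega_a$ is a nowhere vanishing form divided by the parameters of the remaining nodes. The same is true of $\Omega_b\Omega_c$. Their ratio is therefore a unit on an affine space, hence a nonzero constant. This proves (4).

**Step 5: $d^2=0$.** By (5) and graded symmetry,
$$d^2x_a=\tfrac12\sum r_{a_1+a_2,a_3}\,r_{a_1a_2}\;x_{a_1}x_{a_2}x_{a_3}.$$
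The sum runs over triples in $R$ with sum $a$ and with $a_1+a_2\in R$. By Step 2, a general triple of such curves is a chain. The first two curves meet, and the third meets exactly one of them.

The summand is symmetric in $a_1$ and $a_2$. So we may drop the factor $\frac12$ and sum over oriented chains with $a_2$ in the middle. By Step 3, the reverse of each such chain also occurs.

Near such a chain write $\Omega_a=\eta/(z_1z_2)$, where $z_i$ smooths the node between components $i$ and $i+1$. Applying (4) twice gives
$$\delta(z_1)\delta(z_2)\eta=r_{a_1+a_2,a_3}\,r_{a_1a_2}\;\Omega_{a_1}\Omega_{a_2}\Omega_{a_3}.$$
The corresponding expression for the reversed chain is $\delta(z_2)\delta(z_1)\eta$, which is its negative. The $x$'s and the $\Omega$'s obey the same sign rule, so the two summands cancel. If $a_1=a_3$, the summand equals its own negative and vanishes. ∎

**Proof of Theorem A(1), A(4) and B(1).** On a del Pezzo surface, $p(a)\ge1$, and there are finitely many effective classes of each degree. The differential is quadratic. This proves B(1).

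For $\mathbb P^2$ we have $R=\{H,2H\}$. The generators have degrees 4 and 7, and $dx_{2H}$ is a nonzero multiple of $x_H^2$. Rescaling gives $M(S^4)$.

In (ii), put $h_3=x_f$, $\omega_{2n+1}=x_{\nu+nf}$ and $h_7=x_{2\nu+3f}$. After rescaling,
$$dh_3=d\omega_1=0,\qquad d\omega_{2n+1}=h_3\,\omega_{2n-1}\ \ (1\le n\le3),\qquad dh_7=\omega_3\omega_5+\lambda\,\omega_1\omega_7.$$
The relation $d^2h_7=0$ forces $\lambda=-1$. These are the type IIB Bianchi identities (compare [SV1, §2.6]). ∎

## 5. Blow-up is cyclification

Given a curve system, put $B'=\mathcal S\setminus o(B)$. Let $\mathcal S'\to B'$ be the blow-up of $B'\times_B\mathcal S$ along the diagonal, as in Kleiman's iteration construction [K]. Its fibre over a point $q\in S_t$ is $\mathrm{Bl}_qS_t$. Let $E$ be the exceptional class, and put
$$R'=\{E\}\cup R\cup\{a-E:a\in R\},\qquad N'_E=\mathcal O,\qquad N'_a=N_a\otimes L_a^{-1}|_{B'}\quad(a\in\Lambda).$$

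**Theorem 3.** These data form a curve system, with forms
$$\Omega'_E=1,\qquad\Omega'_a=\frac{\Omega_a}{F_a},\qquad\Omega'_{a-E}=\delta(F_a)\,\Omega_a.\tag{7}$$
The assignment $w\mapsto x'_E$, $x_a\mapsto x'_a$, $sx_a\mapsto x'_{a-E}$ is an isomorphism from the cyclification of the old residue algebra to the new one.

*Proof.* On $\mathrm{Bl}_qS_t$, sections of $L_a$ are the same as on $S_t$, and sections of $L_a(-E)$ are those vanishing at $q$. This remains true after any base change. Hence
$$A'_E=B',\qquad A'_a=A_a\times_BB',\qquad A'_{a-E}=\mathcal C_a=\{F_a=0\}\subset A'_a.$$

**Condition (C1).** These spaces have the required dimensions and general members. The space $A'_a$ is smooth over $A_a$ with connected fibres, so it is normal and irreducible. Its functions extend across the section $o$, which has codimension 2. They then descend to $A_a$ by properness, so its units are constant. The same argument applies to $B'$.

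The space $\mathcal C_a$ is flat over $A_a$, with Cohen–Macaulay fibres and geometrically irreducible generic fibre. So it is irreducible and satisfies Serre's condition $S_2$. By (C3), the fibres over points of codimension one are smooth or nodal. Hence $\mathcal C_a$ is smooth in codimension one, and therefore normal. It is proper over $A_a$ with connected fibres, so its units are constant.

**Discriminants and (C2).** The total transform of a curve $D$ is singular exactly when $D$ is singular or $q\in D$. Thus
$$\Delta'_a=(\Delta_a\times_BB')+\mathcal C_a,$$
and $\Omega'_a$ has divisor $-\Delta'_a$.

If $D$ is smooth and $q\in D$, the corresponding curve of class $a-E$ is smooth. Over a general point of $\Delta_{bc}$, the curve $D$ is reduced with two components. Its strict transform is still nodal when $q$ is a general point of either component. So $\Delta'_{a-E}$ is the pullback of $\Delta_a$ to $\mathcal C_a$, and this pullback is reduced. By adjunction, $\Omega'_{a-E}$ has divisor $-\Delta'_{a-E}$.

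**Condition (C3).** Up to order, the splittings within $R'$ and their fibre products over $B'$ are as follows.

| Splitting | Fibre product |
|---|---|
| $a=b+c$ | $A_b\times_BA_c\times_BB'$ |
| $a=E+(a-E)$ | $\mathcal C_a$ |
| $a-E=(b-E)+c$ | $\mathcal C_b\times_BA_c$ |

Each product is irreducible and generically transverse. Their images are exactly the discriminant components just found, and their general members have the required form.

It remains to compute the residues. In the first row,
$$\mu^*\mathrm{Res}\,\Omega'_a=\frac{r_{bc}\,\Omega_b\Omega_c}{F_bF_c}=r_{bc}\,\Omega'_b\Omega'_c.$$
In the second row, the residue is $\Omega'_E\Omega'_{a-E}$ by definition.

In the third row, $F_b$ vanishes and $F_c$ is generically a unit. Also $F_a$ and a local equation of $\Delta_{bc}$ are generically part of a coordinate system. So (3) gives
$$\mu^*\mathrm{Res}\big(\delta(F_a)\Omega_a\big)=-\delta(F_bF_c)\,r_{bc}\,\Omega_b\Omega_c=-r_{bc}\big(\delta(F_b)\Omega_b\big)\frac{\Omega_c}{F_c}=-r_{bc}\,\Omega'_{b-E}\,\Omega'_c.$$

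**The differential.** Substituting these constants into (5), we get $dx'_E=0$ and
$$dx'_a=\tfrac12\sum r_{bc}\,x'_bx'_c+x'_E\,x'_{a-E},\qquad dx'_{a-E}=-\sum r_{bc}\,x'_{b-E}\,x'_c.$$
Both sums run over ordered pairs in $R$ with $b+c=a$. By graded symmetry, $s(dx_a)=\sum r_{bc}\,(sx_b)\,x_c$. These formulas are therefore exactly (1). ∎

The proof explains both terms of (1). The term $w\,sx$ records a curve passing through the centre of the blow-up. The Leibniz rule for $s$ records that a point of a reducible curve lies on one component or the other.

**Proof of Theorem A(2) and A(3).** Part (2) is Theorem 3. Apply it $k$ times to $\mathbb P^2$, and write $E_I=\sum_{i\in I}E_i$. The resulting classes are $H-E_I$, $2H-E_I$, and $E_i-E_I$ with $I\subset\{i+1,\dots,k\}$.

By (C1), each of these contains a smooth rational curve on some fibre. Conversely, the strict transform of an exceptional curve, a line or a smooth conic has multiplicity at most one at every centre, so its class is in this list. The residue algebra is $\mathrm{cyc}^kM(S^4)$, and Section 2 completes the proof. ∎

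**Root data and volumes.** Up to sign, the dictionary is
$$w_i\leftrightarrow\Omega_{E_i},\qquad s_jw_i\leftrightarrow\Omega_{E_i-E_j},\qquad s_Ig_4\leftrightarrow\Omega_{H-E_I},\qquad s_Jg_7\leftrightarrow\Omega_{2H-E_J}.$$
The generators of degree one correspond to $(-2)$-curves on special fibres. For $3\le k\le7$, their classes are exactly the positive roots of $\mathsf E_k$.

The residue algebra is graded by $\Lambda$. Hence any $\kappa\in H^2(S,\mathbb R)$ acts by the derivation $x_a\mapsto-(\int_a\kappa)\,x_a$. With $\varepsilon_0=H$ and $\varepsilon_i=E_i$, these are the formulas for the Cartan subalgebra in [SV2, Construction 4.4]. So volumes of curves become the weights of the torus that rescales the sphere and the circles.

## 6. A single del Pezzo surface

**Proof of Theorem B(2).** Let $S'=\mathrm{Bl}_qS$, and use the same point $o$ on both surfaces. We claim that the classes in $R(S')$ whose intersection with $E$ is at most 1 are
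$$E,\qquad a\in R(S),\qquad a-E\ \text{ with }a\in R(S),\ p(a)\ge2.$$
A smooth rational curve other than $E$ that meets $E$ at most once maps isomorphically to its image in $S$. This gives one inclusion.

Conversely, let $a\in R(S)$. Since $q$ lies on no $(-1)$-curve, a general member of $|a|$ misses $q$, and so $a\in R(S')$. If $p(a)\ge2$, the members through $q$ form a hyperplane. By Step 2 of Proposition 2 applied to $S'$, a general one pulls back to $E$ plus a smooth rational curve. Thus $a-E\in R(S')$, and this hyperplane is not a component of $\Delta_a$.

These classes are closed under splitting. Indeed, the two parts of a splitting have intersection number 1, and $E$ is the only class in $R(S')$ that meets $E$ negatively.

Now use (7), with $F_a$ evaluated at $q$. The form $\Omega_a/F_a(q)$ has divisor $-\Delta'_a$. By (4) for $S'$, its residue along $F_a(q)=0$ is a valid choice of $\Omega'_{a-E}$. The three residue computations of Theorem 3 apply unchanged. In the third, the two coordinates are the node parameters of a chain on $S'$.

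The subalgebra is therefore $\tau_2\mathrm{cyc}\,M(S)$. Iterating from $\mathbb P^2$ gives the embedding of $M_k$. ∎

**Proof of Theorem B(3).** For a $(-1)$-curve $\ell$, the space $A_\ell$ is a point, and we take $\Omega_\ell=1$. Define
$$\phi:M(S)\to\mathrm{Cox}(S)=\bigoplus_aH^0(L_a)$$
by sending $x_\ell$ to $F_\ell$ and all other generators to zero. We check that $\phi\circ d=0$.

If $p(a)\ge3$, every term of $dx_a$ has a factor killed by $\phi$. If $p(a)=2$, then $A_a$ is a line of sections $F_t=F_0+tG$. This conic pencil has $k-1$ singular members $t_1,\dots,t_{k-1}$, all of which miss $o$. So
$$\phi(dx_a)=\sum_j\mathrm{Res}_{t=t_j}\frac{(F_0+tG)\,dt}{\prod_i(t-t_i)}=0$$
by the residue theorem, since $k-1\ge3$. Restricting to $M_k$ gives the homomorphism on $H^*(Y_k)$.

For $k\le6$, every $(-1)$-curve occurs in $M_k$, and the sections $F_\ell$ generate the Cox ring [BP]. So $\phi$ is surjective.

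For every $k$, the image contains $H^0(H-E_i)$, which is spanned by its singular members. These $k$ pencils embed $S$ in $(\mathbb P^1)^k$. Indeed, the first three embed the sextic del Pezzo surface, and each further blow-up is the closure of the graph of the next pencil. By Serre vanishing, the image contains $H^0(nD)$ for all large $n$. Taking Proj gives $S$. ∎

## 7. The full exceptional symmetry

Throughout this section $4\le k\le8$. Put $W=\mathbb C^k$. The degree-two generators $w_i$, $s_is_jg_4$ and $s_Jg_7$ with $|J|=5$ are the coordinates of a point
$$(v,\beta,\gamma)\in W\oplus\wedge^2W^*\oplus\wedge^5W^*.$$
By (2), the differentials of the degree-three generators are the components of the equations
$$\iota_v\beta=0,\qquad\iota_v\gamma=\tfrac12\,\beta\wedge\beta.\tag{8}$$
These equations are familiar as constraints on half-BPS charges [OP].

**Lemma 4.** $U_k$ is the projectivization of the solution set of (8) with $v\ne0$. It is smooth.

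*Proof.* Localization is exact, so $H^*(Y_k)[w_1^{-1}]=H^*(M_k[w_1^{-1}])$. Let $y$ run over the generators of degree $\ge3$ that do not involve $s_1$. The elements $s_1y$ are exactly the generators that do involve $s_1$. By (2),
$$dy=w_1\,s_1y+(\text{terms not involving }s_1).$$
After inverting $w_1$, we may therefore replace each generator $s_1y$ by $dy$. This gives
$$M_k[w_1^{-1}]\cong\mathcal P\otimes\mathrm{Sym}(y,dy),$$
where $\mathcal P$ is the polynomial ring on the degree-two generators not involving $s_1$, with $w_1$ inverted.

The differential vanishes on $\mathcal P$, and the second factor is contractible. So $H^*(Y_k)[w_1^{-1}]=\mathcal P$. This isomorphism factors through the localized coordinate ring of (8). The ring $\mathcal P$ surjects onto that ring, because (8) determines the other coordinates. Hence all three rings agree. The same argument applies to each $w_i$. ∎

**Lie-theoretic notation.** We use the standard description of $\mathsf E_k$ by divisor classes [M].

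The Cartan subalgebra of $\mathfrak g_k$ is $\mathrm{Hom}(\Lambda,\mathbb C)$. The roots are the classes with $\alpha^2=-2$ and $K\cdot\alpha=0$. The simple roots are the $E_i-E_{i+1}$ and $H-E_1-E_2-E_3$.

Let $V$ be the irreducible module whose lowest weight is the last exceptional class $E_k$. It is minuscule for $k\le7$ and adjoint for $k=8$. Its extreme weights are the $(-1)$-classes, and its only other weight is $-K$, for $k=8$. A root vector of weight $\alpha$ acts nontrivially on an extreme vector $v_\ell$ exactly when $\alpha\cdot\ell>0$. The closed orbit in $\mathbb P(V)$ is $X_k$.

Grade $V$ and $\mathfrak g_k$ by the intersection number of a weight with $H$. As $\mathfrak{sl}(W)$-modules,
$$V^0=W,\quad V^1=\wedge^2W^*,\quad V^2=\wedge^5W^*,\qquad\mathfrak g^1=\wedge^3W^*,\quad\mathfrak g^2=\wedge^6W^*.$$
The space $\mathfrak g^3$ vanishes for $k\le7$. For $k=8$, it is spanned by the eight root vectors of weights $-K-E_i$. There are no higher components, and $\mathfrak p_k=\mathfrak g^{\ge0}$. Let $P$ be the corresponding parabolic group, and let $Z=\exp\mathfrak g^3$, a normal vector subgroup of $P$.

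**Lemma 5.** Let $X^\circ\subset X_k$ be the open set where the $V^0$-component is nonzero. Its complement has codimension at least $k-2$. Projection to $\mathbb P(V/V^{\ge3})$ makes $X^\circ$ a principal $Z$-bundle over $U_k$.

*Proof.* The orbits on $X_k$ of the Borel subgroup of positive roots are the Bruhat cells through the points $[v_\ell]$. A cell lies in $X^\circ$ if $\ell$ is one of the $E_i$, and it misses $X^\circ$ otherwise. So $X^\circ$ is the single orbit $P\cdot[v_{E_k}]$.

The codimension of the cell of $\ell$ is the least number of simple reflections carrying $E_k$ to $\ell$. Reflection in $H-E_1-E_2-E_3$ fixes $E_j$ for $j\ge4$. To leave the set $\{E_i\}$, one therefore needs at least $k-3$ transpositions followed by this reflection. This proves the codimension bound.

By Pieri's rule, $C\in\mathfrak g^1$ and $C'\in\mathfrak g^2$ act on $V/V^{\ge3}$ by multiples of
$$v\mapsto\iota_vC,\qquad\beta\mapsto C\wedge\beta,\qquad v\mapsto\iota_vC'.$$
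Whenever the spaces involved are nonzero, so are the multiples, by the criterion $\alpha\cdot\ell>0$. Rescaling the identifications of $V^1$, $V^2$ and $\mathfrak g^2$ makes them equal to 1. Then, for $v\in V^0$,
$$\exp(C+C')\,v\equiv\big(v,\ \iota_vC,\ \iota_vC'+\tfrac12C\wedge\iota_vC\big)\pmod{V^{\ge3}}.\tag{9}$$

Every such point satisfies (8). Conversely, let $(v,\beta,\gamma)$ satisfy (8) with $v\ne0$. The complex $(\wedge^\bullet W^*,\iota_v)$ is exact, so $\beta=\iota_vC$ for some $C$. Then $\gamma-\frac12C\wedge\beta$ is killed by $\iota_v$, so it equals $\iota_vC'$ for some $C'$. By Lemma 4, the image of $X^\circ$ is $U_k$.

Take $v=v_{E_k}$, and let $Q\subset P$ be the stabilizer of $[v]\in X^\circ$. If an element of $P$ fixes the image of $[v]$ in $U_k$, then its Levi part fixes $[v]$. By (9), the components $C,C'$ of its unipotent part satisfy $\iota_vC=\iota_vC'=0$, so they annihilate $v$ in $V$. The stabilizer of the image is therefore $ZQ$.

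For $k=8$, we have $(-K-E_i)\cdot E_8>0$ for all $i$. So $\mathfrak g^3$ acts injectively on $v$, and $Z\cap Q=1$. Thus $P/Q\to P/ZQ$ is a principal $Z$-bundle. ∎

**Proof of Theorem C.** (1) For $k\le7$, the group $Z$ is trivial, so $U_k=X^\circ$.

For $k=8$, the complement of $X^\circ$ has codimension at least 3 in the smooth variety $X_8$. Hence
$$H^0(X^\circ,\mathcal O)=\mathbb C,\qquad H^1(X^\circ,\mathcal O)=H^1(X_8,\mathcal O)=0.$$
Pushing out the $Z$-bundle gives a linear map $\mathrm{Hom}(Z,\mathbb G_a)\to H^1(U_8,\mathcal O)$. We show that it is bijective.

If the pushout along $\chi$ is trivial, there is a function $h$ on $X^\circ$ with $h(zx)=h(x)+\chi(z)$. Since $h$ is constant, $\chi=0$.

Conversely, every $\mathbb G_a$-torsor on $U_8$ becomes trivial on $X^\circ$. Its descent datum is a cocycle $Z\times X^\circ\to\mathbb G_a$. This cocycle is constant along $X^\circ$, so it is a homomorphism $Z\to\mathbb G_a$.

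Thus $H^1(U_8,\mathcal O)$ has dimension 8, and $X^\circ=\widetilde U_8$.

In all cases, sections of vector bundles on $X_k$ extend uniquely across the complement of $X^\circ$. Demazure's theorem [De] gives $H^0(X_k,T_{X_k})=\mathfrak e_k$.

(2) The map $X^\circ\to U_k$ is a linear projection, so it pulls $\mathcal O(1)$ back to $\mathcal O(1)$. By the same extension property, $\mathcal A_k$ is the homogeneous coordinate ring of $X_k\subset\mathbb P(V)$.

A degree-preserving derivation of this ring induces a vector field on $X_k$. That field vanishes only for multiples of the Euler derivation. So the derivations form $\mathfrak e_k\oplus\mathbb C=\mathfrak g_k$.

The $w_i$ span the annihilator of $V^{\ge1}$. Its stabilizer is a proper subalgebra containing the maximal parabolic $\mathfrak p_k$, and hence equals $\mathfrak p_k$.

(3) Give $\mathcal A_k$ the zero differential and double its degrees. Define $\psi:M_k\to\mathcal A_k$ by sending the degree-two generators to the corresponding coordinates on $V$, and all other generators to zero.

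The differentials of degree-three generators map to zero by (8). For a higher generator, every term of the differential has a factor of degree at least 3. So $\psi$ is a map of differential algebras.

The action of [SV2, Construction 4.4] preserves the span of the generators in each degree, so it descends to $M_k$. On $(v,\beta,\gamma)$, its Levi factor acts tensorially with the weights above. Its remaining Chevalley generator is the vector field $(0,\iota_vC,C\wedge\beta)$, where $C$ is the coordinate 3-form with indices $1,2,3$. These are the formulas in Lemma 5. So $\psi$ is $\mathfrak p_k$-equivariant for a suitable normalization of the Chevalley generators.

On $\pi_2$, the corresponding map of spaces is the surjection $V\to V/V^{\ge3}$. By (2), every generator of $M_k$ of degree $\ge3$ has a nonzero quadratic differential. Distinct generators have distinct $\Lambda$-degrees, so $d$ is injective on their span. Dually, $\pi_2(Y_k)$ generates the rational homotopy groups under Whitehead products. The map is therefore surjective in all degrees. ∎

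**Remarks.**

* For $k=3$, equation (8) already defines the cone over $\mathbb P^2\times\mathbb P^1$, which has symmetry $\mathfrak e_3=\mathfrak{sl}_3\oplus\mathfrak{sl}_2$.
* For $k=7$, the space $H^2(Y_7)$ has dimension 49, while $H^0(U_7,\mathcal O(1))$ has dimension 56. The seven extra sections have the weights of the Kaluza–Klein monopoles.
* For $k=8$, the eight classes in $H^1(U_8,\mathcal O)$ have the weights of the dual graviton.

The model of the 4-sphere has no generators for the monopoles or the dual graviton. Both are nevertheless determined by the cohomology of its loop spaces.
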